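\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{lm}[df]{Lemma}
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{co}[df]{Corollary}
\newtheorem{rem}[df]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\renewcommand{\d}{\mathrm{d}}

\title{Weak KAM for almost commuting Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two commuting Tonelli Hamiltonians on a closed manifold have the same weak KAM solutions. We prove the sharp quantitative form of this theorem. If $|\{H,G\}|\leqslant\delta$, every weak KAM solution for $H$ solves the critical equation of $G$ up to an error $C\delta^{1/3}$, and up to $C\delta^{1/2}$ on the circle. These exponents are attained in every dimension. The upper bound comes from an inequality in which $H$ is only continuous and strictly convex, and $G$ is only continuous. In particular, a continuous first integral of a Tonelli Hamiltonian takes one and the same value on the graphs of the differentials of all its weak KAM solutions.
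\end{abstract}

\section*{Introduction}

By a theorem of Barles and Tourin (\cite{BT}, see also \cite{CV}), convex Hamiltonians in involution generate commuting Lax-Oleinik semi-groups. Zavidovique (\cite{Za}) and, independently, Cui and Li (\cite{CL}) showed that on a closed manifold two Tonelli Hamiltonians in involution share their weak KAM solutions and their Aubry set. On the torus, Davini and Zavidovique (\cite{DZ}) extended this to continuous strictly convex Hamiltonians whose semi-groups commute. Smooth first integrals which need not be convex were studied by Sorrentino (\cite{So}), who proved that their flows preserve the Aubry and Mather sets.

All these results assume exact commutation. In symplectic topology, several consequences of $\{H,G\}=0$ have quantitative versions, with an error of order $\|\{H,G\}\|_\infty^{1/2}$ (see \cite{EPZ}, and \cite{MVZ} for cotangent bundles). Those estimates concern numerical invariants. We ask here what remains, pointwise, of the equality of weak KAM solutions when the bracket is small. The answer is a cube root.

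Let $M$ be a closed connected smooth Riemannian manifold of dimension $n\geqslant1$. A \emph{convex Hamiltonian} is a continuous function $H:T^*M\to\R$ which is convex in the fibers and satisfies
\begin{equation}\label{growth}
g_-(|p|)\leqslant H(x,p)\leqslant g_+(|p|)
\end{equation}
for two continuous superlinear functions $g_\pm$. It is \emph{strictly convex} if it is so in each fiber, and \emph{Tonelli} if it is $C^2$ with $\partial_p^2H>0$. We write $L_H$ for its Lagrangian and $A_H^t(x,y)$ for the least action of a curve going from $x$ to $y$ in time $t$. A curve realizing this least action is a \emph{minimizer}. The Lax-Oleinik semi-group is
$$T_H^{-t}u(y)=\min_{x\in M}\big(u(x)+A_H^t(x,y)\big).$$
A \emph{weak KAM solution} is a continuous function $u$ with $u=T_H^{-t}u+t\alpha_H$ for all $t>0$, where $\alpha_H$ is the critical value.

For $\Lambda\geqslant1$, let $\TT_\Lambda(M)$ be the set of Tonelli Hamiltonians such that
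$$\Lambda^{-1}\leqslant\partial_p^2H\leqslant\Lambda,\qquad |H(x,0)|+|\partial_pH(x,0)|\leqslant\Lambda.$$
Set $\nu_1=1/2$, and $\nu_n=1/3$ for $n\geqslant2$.

\begin{Th}\label{main}
There are constants $R$ and $C$, depending only on $M$ and $\Lambda$, with the following property. If $H,G\in\TT_\Lambda(M)$ and $|\{H,G\}|\leqslant\delta$ on $\{|p|\leqslant R\}$, then every weak KAM solution $u$ for $H$ satisfies
$$\|G(x,\d_xu)-\alpha_G\|_{L^\infty}\leqslant C\delta^{\nu_n}$$
and $\|T_G^{-s}u+s\alpha_G-u\|_\infty\leqslant Cs\,\delta^{\nu_n}$ for all $s>0$.
\end{Th}

The case $\delta=0$ is the equality of weak KAM solutions of \cite{Za,CL}. For small $\delta$, only the constant can be improved:

\begin{Th}\label{sharp}
For every $n\geqslant1$ there are constants $\Lambda,c>0$ and smooth Hamiltonians $H_i,G_i\in\TT_\Lambda(\T^n)$ on the flat torus such that the numbers $\delta_i=\sup_{T^*\T^n}|\{H_i,G_i\}|$ are positive, tend to $0$, and
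$$\inf_{a\in\R}\|G_i(x,\d_xu)-a\|_{L^\infty}\geqslant c\,\delta_i^{\nu_n}$$
for every weak KAM solution $u$ for $H_i$. If $n=1$ or $n\geqslant5$, both sequences can moreover be taken bounded in $C^2$ on every compact subset of $T^*\T^n$.
\end{Th}

The error has to be measured in the equation, because the sets of solutions need not be close. For instance, on $\T=\R/\Z$ the Hamiltonian $H=p^2-\sin^2 2\pi x$ has a one-parameter family of solutions modulo constants, while $H-\delta\sin^2\pi x$ has only one for each $\delta>0$.

The cube root bound needs neither derivatives of the Hamiltonians nor convexity of $G$. If $H$ is strictly convex, a minimizer $\gamma$ has a momentum $p_\gamma(t)=\partial_vL_H(\gamma(t),\dot\gamma(t))$ for almost every $t$.

\begin{df}\rm
A continuous function $G:T^*M\to\R$ is a \emph{$\delta$-integral} of $H$ if, for every minimizer $\gamma$ of duration at least $2$, the function $t\mapsto G(\gamma(t),p_\gamma(t))$ agrees almost everywhere with a $\delta$-Lipschitz function. We denote the latter by $G_\gamma$.
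\end{df}

This holds in the situation of Theorem \ref{main}. It holds with $\delta=0$ for continuous first integrals of a Tonelli Hamiltonian, and for pairs which commute in the sense of \cite{DZ} (Proposition \ref{integrals}).

In Section \ref{s1} we fix two constants $R$ and $D$ which depend only on $M$ and on the functions $g_\pm$ in (\ref{growth}). For $\e>0$ put
\begin{align*}
\mu(\e)&=\inf\{H(x,q)-H(x,p)-(q-p)(v):\ |p-q|\geqslant\e,\ v\in\partial_pH(x,p)\},\\
\om(\e)&=\max\{|G(x,p)-G(x,q)|:\ |p-q|\leqslant\e\},
\end{align*}
where $x\in M$, $|p|,|q|\leqslant R$, and $\partial_pH$ is the convex subdifferential. Strict convexity and compactness give $\mu(\e)>0$. We write $\partial^-w(x)$ for the viscosity subdifferential of a function $w$.

\begin{Th}\label{general}
Let $H$ be a strictly convex Hamiltonian and $G$ a $\delta$-integral of $H$. Let $\e>0$ and $S\geqslant2$ satisfy $S\mu(\e)>4D$, and set
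$$\eta=2\om(2\e)+5\delta S.$$
There is a closed interval $I$ of length at most $\eta$ such that $G(x,q)\in I$ whenever $q\in\partial^-w(x)$ and $w=T_H^{-t}u_0$, with $u_0$ continuous and $t\geqslant S$. This applies in particular to all weak KAM solutions $w$ for $H$.

If $G$ is a convex Hamiltonian, then $\alpha_G\in I$, and $\|T_G^{-s}w+s\alpha_G-w\|_\infty\leqslant s\eta$ for all such $w$ and all $s>0$.
\end{Th}

The proof joins any two long minimizers by a third one, with two small jumps in momentum. This is a quantitative relative of the chain transitivity of the Ma\~n\'e set (\cite{CDI}). The jumps are estimated by cutting corners, as in Mather's crossing lemma (\cite{Ma}). The examples use a circle action on the torus with a very long orbit. We obtain it from a smooth version of the nested tube construction of Wu (\cite{Wu}) and of Romney and Vellis (\cite{RV}).

Sections \ref{s1} and \ref{s2} prove Theorem \ref{general}, and Section \ref{s3} proves Theorem \ref{main}. The last three sections are devoted to Theorem \ref{sharp}.

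\section{Approximate first integrals}\label{s1}

We use the following standard facts about a convex Hamiltonian $H$ (see \cite{Fa}, \cite{AAB} and \cite[Section 2]{DZ}). The last two references work on $\R^n$ or $\T^n$, but the proofs carry over to closed manifolds.
\begin{enumerate}
\item[(F1)] Minimizers exist, and $A_H^t$ is Lipschitz for each $t>0$. Minimizers of duration at least $2$ have speed at most $V$, where $V$ depends only on $M$ and $g_\pm$.
\item[(F2)] Weak KAM solutions exist. They are the viscosity solutions of $H(x,\d_xu)=\alpha_H$. For every continuous $w$, we have $s^{-1}T_H^{-s}w\to-\alpha_H$ as $s\to\infty$.
\item[(F3)] Let $w$ be Lipschitz. If $H(x,\d_xw)\leqslant a$ almost everywhere, then $w\leqslant T_H^{-s}w+sa$. If $H(x,q)\geqslant a$ whenever $q\in\partial^-w(x)$, then $w\geqslant T_H^{-s}w+sa$, by the comparison principle.
\item[(F4)] If $H$ is strictly convex, then $\partial_vL_H$ exists and is continuous on $TM$.
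\end{enumerate}

In this section and the next, $H$ is strictly convex, $L=L_H$ and $A^t=A^t_H$. We take for $R$ a bound of $|\partial_vL|$ on $\{|v|\leqslant V+1\}$. We take $D=3D_1$, where $D_1$ is a bound for the oscillation of $A^1$. Both can be chosen in terms of $M$ and $g_\pm$ only. We have
\begin{equation}\label{bounded}
\forall t\geqslant2,\qquad \|A^t+t\alpha_H\|_\infty\leqslant D.
\end{equation}
Indeed, changing a minimizer during its first and last unit of time shows that $A^t$ has oscillation at most $2D_1$. A weak KAM solution $u$ has oscillation at most $D_1$, and $A^t(x,y)+t\alpha_H=u(y)-u(x)$ for some $x,y$.

We will often use the following local comparison. Let $\gamma$ be a Lipschitz curve, and work in a chart around $x=\gamma(t_0)$. Let $J$ be a short interval containing $t_0$, and $v_J$ the mean velocity of $\gamma$ on $J$. Replace $\gamma|_J$ by an affine path of velocity $v_J+h$ which keeps one of its endpoints. By Jensen's inequality and the continuity of $L$, the action increases by at most
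\begin{equation}\label{affine}
|J|\big(L(x,v_J+h)-L(x,v_J)\big)+o(|J|),
\end{equation}
uniformly for bounded $h$.

\begin{pr}\label{integrals}
The function $G$ is a $\delta$-integral of $H$ in each of the following cases:
\begin{enumerate}
\item $H$ is Tonelli, $G$ is $C^1$ and $|\{H,G\}|\leqslant\delta$ on $\{|p|\leqslant R\}$;
\item $H$ is Tonelli, $G$ is a continuous first integral of $H$, and $\delta=0$;
\item $G$ is a convex Hamiltonian and $\|T_G^{-s}T_H^{-t}u-T_H^{-t}T_G^{-s}u\|_\infty\leqslant\delta st$ for all continuous $u$ and all $s,t>0$.
\end{enumerate}
\end{pr}

\begin{proof}
In the first two cases $(\gamma,p_\gamma)$ is an orbit of the Hamiltonian flow contained in $\{|p|\leqslant R\}$, and the claim is clear.

In the third case, apply the hypothesis to $u=k\operatorname{dist}(x,\cdot)$ and let $k\to\infty$. This gives
\begin{equation}\label{kernel}
\Big|\min_z\big(A^t(x,z)+A_G^s(z,y)\big)-\min_z\big(A_G^s(x,z)+A^t(z,y)\big)\Big|\leqslant\delta st.
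\end{equation}
Let $\gamma:[0,S]\to M$ be a minimizer with $S\geqslant2$, and let $0<a<b<S$ be times at which it is differentiable. Put $x=\gamma(a)$, $y=\gamma(b)$ and $t=b-a$.

We claim that $f=A^t(x,\cdot)$ is differentiable at $y$, with differential $p=p_\gamma(b)$. By (\ref{affine}) on $J=[b-\tau,b]$, for each fixed $\kappa>0$ and uniformly in $|h|=\kappa$,
$$f(y+\tau h)-f(y)\leqslant\tau\big(L(y,\dot\gamma(b)+h)-L(y,\dot\gamma(b))\big)+o(\tau).$$
Divide by $\tau\kappa$, and let $\tau\to0$ and then $\kappa\to0$. We find that $p$ is a superdifferential of $f$ at $y$. In the same way, $-p$ is a superdifferential at $y$ of $\tilde f=A^{S-b}(\cdot,\gamma(S))$. Since $f+\tilde f$ is minimal at $y$, the claim follows. Likewise, $A^t(\cdot,y)$ has differential $-p_\gamma(a)$ at $x$.

Next,
$$T_G^{-s}f(y)=f(y)-sG(y,p)+o(s).$$
The upper bound is obtained with affine paths. For the lower bound, the optimal curves have length $O(s)$, because $f$ is Lipschitz and $L_G$ is superlinear. It then suffices to integrate along them the inequality $L_G(z,v)\geqslant p(v)-G(z,p)$, with $p$ held constant in a chart.

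The first minimum in (\ref{kernel}) is therefore $A^t(x,y)-sG(y,p_\gamma(b))+o(s)$. By the same argument with time reversed, the second one is $A^t(x,y)-sG(x,p_\gamma(a))+o(s)$. Letting $s\to0$ gives $|G(y,p_\gamma(b))-G(x,p_\gamma(a))|\leqslant\delta(b-a)$.
\end{proof}

\section{Long minimizers and weak KAM solutions}\label{s2}

Theorem \ref{general} will be deduced from the following statement about curves.

\begin{pr}\label{two}
Under the hypotheses of Theorem \ref{general}, any two minimizers $\gamma_1,\gamma_2:[0,S]\to M$ satisfy
$$\forall t_1,t_2\in[0,S],\qquad |G_{\gamma_1}(t_1)-G_{\gamma_2}(t_2)|\leqslant\eta.$$
\end{pr}

We first measure what is gained by cutting a corner. Let $\xi$ be a curve of speed at most $V$, and work in a chart around $x=\xi(t_0)$. For an interval $J\ni t_0$, let $e(J)$ be the action of $\xi|_J$ minus the least action with the same endpoints and duration. Put
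$$q(t)=\partial_vL(x,\dot\xi(t)),\qquad p_J=\partial_vL(x,v_J).$$
For short $J$ these covectors have norm at most $R$. Moreover $q(t)$ is uniformly close on $J$ to the momentum of $\xi$.

\begin{lm}\label{corner}
For every $\e>0$, as $|J|\to0$,
$$\big|\{t\in J:\ |q(t)-p_J|\geqslant\e\}\big|\leqslant\frac{e(J)+o(|J|)}{\mu(\e)}.$$
\end{lm}

\begin{proof}
Compare $\xi$ with the affine path. As $\dot\xi-v_J$ has mean zero on $J$,
$$e(J)+o(|J|)\geqslant\int_J\big(L(x,\dot\xi)-L(x,v_J)-p_J(\dot\xi-v_J)\big)\,\d t.$$
By Fenchel's equality, the integrand equals $H(x,p_J)-H(x,q)-(p_J-q)(\dot\xi)$, and $\dot\xi\in\partial_pH(x,q)$. It is thus nonnegative, and at least $\mu(\e)$ on the set in question.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
For $a\in[0,S]$, consider the curves defined on $[0,3S]$ which agree with $\gamma_1$ on $[0,a]$ and with $\gamma_2(\cdot-2S)$ on $[3S-a,3S]$. Let $F(a)$ be their least action. The constraint becomes stronger as $a$ grows, so $F$ is nondecreasing. By (\ref{bounded}),
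$$F(0)\geqslant-3S\alpha_H-D,\qquad F(S)\leqslant-3S\alpha_H+3D.$$
Hence there is $a\in(0,S)$ at which $F$ is differentiable and
$$F'(a)\leqslant4D/S<\mu(\e).$$

Let $\xi$ realize $F(a)$. Its restriction $\beta$ to $[a,3S-a]$ is a minimizer of duration at least $S$, so $\xi$ has speed at most $V$. Take $t_0=a$ and $J=[a-\tau,a+\tau]$. If we replace $\xi|_J$ by a minimizer, we obtain a competitor for $F(a-\tau)$. Therefore
$$e(J)\leqslant F(a)-F(a-\tau)=\tau F'(a)+o(\tau).$$
For small $\tau$, the set in Lemma \ref{corner} then has measure less than $\tau$. So we can choose $t_-\in(a-\tau,a)$ and $t_+\in(a,a+\tau)$, outside any prescribed null set, with $|q(t_\pm)-p_J|<\e$. It follows that
$$|G(x,q(t_-))-G(x,q(t_+))|\leqslant\om(2\e).$$
Letting $\tau\to0$, we get $|G_{\gamma_1}(a)-G_\beta(a)|\leqslant\om(2\e)$. The same argument at $t_0=3S-a$ gives $|G_\beta(3S-a)-G_{\gamma_2}(S-a)|\leqslant\om(2\e)$. Finally, $G_{\gamma_1}$, $G_\beta$ and $G_{\gamma_2}$ are $\delta$-Lipschitz on intervals of total length at most $5S$.
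\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $I=[c_-,c_+]$ be the smallest closed interval containing the values of $G_\gamma$ for all minimizers $\gamma$ of duration $S$. By Proposition \ref{two}, its length is at most $\eta$.

Let $w=T_H^{-t}u_0$ with $t\geqslant S$, let $q_0\in\partial^-w(x)$, and let $\gamma:[0,t]\to M$ be optimal for $w(x)$. Take $J=[t-\tau,t]$ along a sequence $\tau\to0$ for which $v_J$ has a limit $v$. By (\ref{affine}), for every vector $h$,
$$w(x+\tau h)-w(x)\leqslant\tau\big(L(x,v+h)-L(x,v)\big)+o(\tau).$$
Thus $q_0(h)\leqslant L(x,v+h)-L(x,v)$ for all $h$, which means that $q_0=\partial_vL(x,v)=\lim p_J$. Since $e(J)=0$, Lemma \ref{corner} provides times tending to $t$, outside any prescribed null set, along which $p_\gamma$ tends to $q_0$. Hence $G(x,q_0)=G_\gamma(t)$. This number belongs to $I$, because $\gamma|_{[t-S,t]}$ is a minimizer.

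If $G$ is a convex Hamiltonian, (F3) now gives
\begin{equation}\label{sandwich}
w-sc_+\leqslant T_G^{-s}w\leqslant w-sc_-.
\end{equation}
Dividing by $s$ and letting $s\to\infty$ shows that $\alpha_G\in I$. The last assertion then follows from (\ref{sandwich}).
\end{proof}

When $\delta=0$ the number $\eta$ can be made arbitrarily small, and we obtain:

\begin{co}\label{zero}
A $0$-integral $G$ of a strictly convex Hamiltonian $H$ is constant on the union of the graphs of the differentials of all weak KAM solutions for $H$. If $G$ is a convex Hamiltonian, these functions are weak KAM solutions for $G$.
\end{co}

Together with Proposition \ref{integrals}, this contains the equality of weak KAM solutions proved in \cite{Za,CL,DZ}. It also applies to every continuous first integral of a Tonelli Hamiltonian.

\section{The Tonelli case}\label{s3}

For a Tonelli Hamiltonian, $\mu(\e)\geqslant\e^2/(2\Lambda)$ as soon as $\partial^2_pH\geqslant\Lambda^{-1}$ on $\{|p|\leqslant R\}$. For $0<\e\leqslant1$ we may therefore take $S=(8\Lambda D+2)\e^{-2}$ in Theorem \ref{general}, which gives
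\begin{equation}\label{tonelli}
\eta=2\om(2\e)+5(8\Lambda D+2)\,\delta\e^{-2}.
\end{equation}
In particular, if $G$ is $\beta$-H\"older in the fibers with $0<\beta\leqslant1$, the choice $\e=\delta^{1/(\beta+2)}$ gives $\eta=O(\delta^{\beta/(\beta+2)})$.

\begin{proof}[Proof of Theorem \ref{main}]
The functions $g_\pm$ can be chosen uniformly on $\TT_\Lambda(M)$. The constants $R$ and $D$ are then uniform, the critical values are bounded, and $\om(\e)\leqslant C\e$. The case $\delta\geqslant1$ is thus trivial, and the case $\delta=0$ follows by letting $\delta$ decrease to $0$. For $0<\delta<1$, the choice $\e=\delta^{1/3}$ in (\ref{tonelli}) proves the theorem when $n\geqslant2$.

Let now $M$ be a circle, parametrized by arc length, and let $\e=\delta^{1/2}$. Enlarge $R$ so that $\{H\leqslant\alpha_H+1\}\subset\{|p|\leqslant R\}$. We have $\alpha_H\geqslant E_0=\max_x\min_pH$. For $E\geqslant\alpha_H$, denote by $p_-^E(x)\leqslant p_+^E(x)$ the solutions of $H(x,p)=E$. They are continuous in $x$. We omit $E$ when $E=\alpha_H$.

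Take $E=\alpha_H+\e^2/(2\Lambda)$. From $\partial_p^2H\geqslant\Lambda^{-1}$ we get
$$|p_\pm^E-p_\pm|\leqslant\e,\qquad |\partial_pH(x,p_\pm^E(x))|\geqslant\e/\Lambda.$$
The graphs of $p_\pm^E$ are thus closed orbits of period at most $C/\e$. Consequently the oscillation of $G$ on each of the graphs of $p_-$ and $p_+$ is at most $C(\e+\delta/\e)=2C\delta^{1/2}$.

The solution $u$ is semi-concave, so every $q\in\partial^-u(x)$ equals $u'(x)$, and hence $p_-(x)$ or $p_+(x)$. If $\alpha_H=E_0$, the two graphs meet. If $\alpha_H>E_0$, then $p_-<p_+$ and $\int p_-\leqslant0\leqslant\int p_+$. One of these integrals vanishes. Otherwise a strict convex combination of $p_-$ and $p_+$ would be the derivative of a function $w$ with $\max H(x,w')<\alpha_H$, contradicting (F2) and (F3). So in this case $u'\equiv p_-$ or $u'\equiv p_+$.

In both cases the numbers $G(x,q)$, $q\in\partial^-u(x)$, lie in an interval of length at most $4C\delta^{1/2}$. We conclude as in (\ref{sandwich}).
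\end{proof}

\section{Long circles in a flat torus}\label{s4}

Let $(d,k)$ be either $(1,\frac12)$ or $(3,2)$. We use coordinates $(z,y)\in\T^d\times\T$, with dual momenta $(\zeta,j)$. For $0<\lambda\leqslant1$ put
$$r=\Big(\lambda^2+\sum_{m=1}^d\sin^2\pi z_m\Big)^{1/2}.$$
We will make the metric $|\d z|^2+r^{-2k}\d y^2$ uniformly comparable to the flat one by a change of coordinates, although the circle $\{z=0\}$ has length $\lambda^{-k}$. The method is that of \cite{Wu,RV}. We give a proof because we need diffeomorphisms with bounds on higher derivatives.

\begin{lm}\label{snow}
There is an integer $\ell\geqslant2$ such that, for each $\lambda=\ell^{-i}$ with $i\geqslant1$, there is a smooth diffeomorphism $x=\Psi(z,y)$ of $\T^{d+1}$ with the following properties. Denote by $p$ the momentum dual to $x$. Then, with $C$ independent of $i$:
\begin{enumerate}
\item $C^{-1}|p|^2\leqslant|\zeta|^2+r^{2k}j^2\leqslant C|p|^2$;
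\item $|\partial_x^sr|\leqslant Cr^{1-s}$ and $|\partial_x^sy|\leqslant Cr^{k+1-s}$ for $s=1,2$;
\item each coefficient $a(x)$ of the linear forms $p\mapsto\zeta$ and $p\mapsto r^kj$ satisfies $|\partial_x^sa|\leqslant Cr^{-s}$ for $s=0,1,2$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\DD\subset\R^d$ be the closed ball of radius $1/10$. Set $\CC=\DD\times[0,1]$ and $K=[-\frac12,\frac12]^d\times[0,1]$. We fix a finite set $\PP$ of smooth embeddings $\varpi:\CC\to K$, called \emph{bricks}. Each is the identity near $\DD\times\{0\}$ and an isometry near $\DD\times\{1\}$. They are:
\begin{itemize}
\item three straight bricks $(z,y)\mapsto(z,s(y))$, with $s(1)=\frac13,\frac23,1$, the last one being the identity;
\item $2d$ elbows, that is, tubes with parallel normal frame around a rounded right angle which joins the center of the bottom face of $K$ to the center of a lateral face;
\item if $d=3$, twisted bricks $(z,y)\mapsto(O(y)z,y)$, one for each homotopy class of paths in $SO(3)$ from the identity to a signed permutation matrix.
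\end{itemize}
A \emph{chain} of length $N$ is a smooth embedding of $\DD\times[0,N]$ which on each $\DD\times[m,m+1]$ is a brick, up to a translation in the source and an isometry in the target. Let $\ell$ be a large power of $9$ and $N=\ell^{k+1}$. Then $N$ is an integer and $\ell\ll N\ll\ell^{d+1}$.

\emph{Step 1: a chain inside each brick.} For $\varpi\in\PP$ we construct a chain $c_\varpi$ of length $N$ such that the map
$$\iota_\varpi(z,y)=\ell^{-1}c_\varpi(\ell z,Ny),\qquad (z,y)\in\CC'=(\ell^{-1}\DD)\times[0,1],$$
takes its values in $\varpi(\CC)$, meets the boundary of $\varpi(\CC)$ only for $y=0,1$, and equals $\varpi(z,Ny/\ell)$ near $y=0$ and $\varpi(z,1+N(y-1)/\ell)$ near $y=1$.

Tile $\R^{d+1}$ by the lattice translates of $\ell^{-1}K$. As $\ell$ is an odd multiple of $3$, the points $\varpi(0,0)$ and $\varpi(0,1)$ are centers of faces of tiles. Join them by a simple path of $O(\ell)$ adjacent tiles following the core of $\varpi$. In the region where $\varpi$ is the identity, this path crosses a cube of fixed size lying in the interior of $\varpi(\CC)$. The cube contains at least $c\ell^{d+1}\gg N$ tiles. Replace the crossing by a back and forth sweep of as many of its rows as needed. We get a simple path of $N_0$ tiles, with $0\leqslant N-N_0=O(\ell)$, which turns in only $o(N)$ of them.

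Fill these tiles with straight bricks and elbows. Split $N-N_0$ of the straight bricks into two bricks of lengths $\frac13$ and $\frac23$. If $d=3$, replace one more straight brick by a twisted one, so that the final frame is that of $\varpi$. There are two choices for this twisted brick.

\emph{Step 2: extension to the brick.} Fix a diffeomorphism $E$ of $\DD\times\R$ which preserves $z$, commutes with integer translations of $y$, fixes $\DD\times\Z$, and is the identity near $\partial\DD\times\R$. We also ask that, for $z\in\ell^{-1}\DD$, it act on $y$ independently of $z$ and with slope $N/\ell$ near the integers. Then $\varpi^{-1}\circ\iota_\varpi\circ E^{-1}$ embeds $\CC'$ in $\CC$, and is the inclusion near both ends.

Its core is isotopic to the axis, relative to the ends. This follows from the Schoenflies theorem if $d=1$, and from general position if $d=3$. By uniqueness of tubular neighborhoods, the only remaining obstruction to an isotopy with the inclusion is the class of the framing in $\pi_1(GL_d^+(\R))$. This group is trivial if $d=1$. It has order two if $d=3$, and one of the two twisted bricks makes the class vanish.

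By the isotopy extension theorem (see \cite[Chapters 4 and 8]{Hi}), the embedding extends to a diffeomorphism $\Phi_\varpi$ of $\CC$ which is the identity near $\partial\CC$. The diffeomorphism $\Theta_\varpi=\Phi_\varpi\circ E$ of $\CC$ equals $E$ near $\partial\CC$, and $\varpi\circ\Theta_\varpi=\iota_\varpi$ on $\CC'$.

\emph{Step 3: iteration.} The \emph{cells of level $l$} are the sets
$$(\ell^{-l}\DD)\times[mN^{-l},(m+1)N^{-l}]\subset\T^{d+1},$$
identified with $\CC$ by the coordinates $(\ell^lz,N^ly-m)$. We define diffeomorphisms $\Psi_l$ of $\T^{d+1}$ which, on each cell of level $l$, are $\ell^{-l}\varpi$ followed by an isometry, for some $\varpi\in\PP$. Start with the identity $\Psi_0$. Given $\Psi_l$, precompose it with the map which acts as $\Theta_\varpi$ on each cell of level $l$ and as the identity elsewhere. These pieces fit together smoothly by Step 2. The result $\Psi_{l+1}$ has the required form by Step 1.

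Take $\Psi=\Psi_i$. For $l<i$, on the part of a cell of level $l$ which lies outside the cells of level $l+1$, it is $\ell^{-l}\varpi\circ\Theta_\varpi$ up to an isometry. On the cells of level $l=i$ it is $\ell^{-l}\varpi$ up to an isometry. Outside the cells of level $l=0$ it is the identity. In each case $r$ is comparable to $\ell^{-l}$, and so $N^{-l}$ is comparable to $r^{k+1}$. Only finitely many model maps occur. Since $\zeta=p(\partial_z\Psi)$, $j=p(\partial_y\Psi)$ and $|\partial_z^sr|\leqslant Cr^{1-s}$, the three estimates follow from the chain rule.
\end{proof}

\section{Optimality of the exponents}\label{s5}

The next lemma allows us to bound the error from below without computing the weak KAM solutions.

\begin{lm}\label{test}
Let $H$ be Tonelli and let $U$ be a $C^1$ function with $H(x,\d_xU)\leqslant0$. Assume that $H$ and $\partial_pH$ vanish at $(x,\d_xU)$ for all $x$ in a nonempty set $\Gamma$. Then for every weak KAM solution $u$ for $H$, every continuous $G$ and every $a\in\R$,
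$$\|G(x,\d_xu)-a\|_{L^\infty}\geqslant\sup_{x\in\Gamma}|G(x,\d_xU)-a|.$$
\end{lm}

\begin{proof}
The existence of $U$ gives $\alpha_H\leqslant0$, so $H(x,\d_xu)\leqslant0$ at the differentiability points of $u$. For $x_0\in\Gamma$, the only covector $p$ with $H(x_0,p)\leqslant0$ is $\d_{x_0}U$. Hence $\d_xu\to\d_{x_0}U$ as $x\to x_0$ through differentiability points.
\end{proof}

Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. For a small constant $0<b_0<1$, let $b(y)=b_0\cos2\pi y$, let $B:\T\to\R$ be a primitive of $b$, and set
$$f(y,j)=\chi(j)\big(\tfrac12b(y)^2-b(y)j\big),\qquad h(y,j)=\tfrac12j^2+f(y,j).$$
Then $h=\frac12(j-b(y))^2$ for $|j|\leqslant1$, and $\|f\|_{C^2}\leqslant Cb_0$. We always take $b_0$ so small that $|\partial_j^2f|\leqslant\frac12$.

Each example depends on a parameter $\rho\to0$. It satisfies the hypotheses of Lemma \ref{test}, with $G(x,\d_xU)=\rho\,b(y)$ on a closed curve $\Gamma$ along which $y$ takes all values. The left side of the inequality in Theorem \ref{sharp} is then at least $b_0\rho$. The bracket cannot vanish identically, by Corollary \ref{zero}, so it is enough to show that it is $O(\rho^{1/\nu_n})$.

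An example on $\T^n$ gives one with the same bracket on $\T^{n+m}$: add $\frac12|p'|^2$ to both Hamiltonians, where $p'$ denotes the new momenta. It is therefore enough to treat $n=1$, $n=2$ and, with $C^2$ bounds, $n=5$.

\begin{proof}[Proof of Theorem \ref{sharp} for $n=1$]
Take $H=\rho^2h(y,p/\rho)$, $G=H+p$, $U=\rho B$ and $\Gamma=\T$. These Hamiltonians lie in a fixed $\TT_\Lambda(\T)$ and are locally bounded in $C^2$. Moreover $|\{H,G\}|=\rho^2|\partial_yf|\leqslant C\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} for $n=2$]
Use Lemma \ref{snow} with $(d,k)=(1,\frac12)$, and put $\rho=\lambda^{1/2}$. In the canonical coordinates $(z,y,\zeta,j)$, define
$$H=\tfrac12\zeta^2+\tfrac12(r-\lambda)(j^2-1)+\lambda h(y,j),\qquad G=H+\rho j.$$
In the variables $(\zeta,j)$, their fiber Hessian is diagonal with entries $1$ and $r+\lambda\partial_j^2f\in[r/2,3r/2]$. By the first estimate of Lemma \ref{snow}, it is uniformly comparable to the identity in the variables $p$. The same estimate gives $|\rho j|\leqslant C|p|$, because $r\geqslant\rho^2$. It follows that $H$ and $G$ lie in a fixed $\TT_\Lambda(\T^2)$.

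For $U=B(y)$ we have $H(x,\d_xU)=\frac12(r-\lambda)(b^2-1)\leqslant0$. On $\Gamma=\{z=0\}$ we have $r=\lambda$, so $H$ and $\partial_pH$ vanish at $\d U$, and $G=\rho\,b(y)$ there. Finally,
$$|\{H,G\}|=\rho|\partial_yH|=\rho\lambda|\partial_yf|\leqslant C\rho^3,$$
as required.
\end{proof}

\begin{rem}\rm
With the same $H$ and $0<\beta\leqslant1$, take $G=\rho^\beta j\chi(j)$. These functions are uniformly $\beta$-H\"older in the fibers, their bracket with $H$ is $O(\rho^{\beta+2})$, and $G(x,\d_xU)=\rho^\beta b(y)$ on $\Gamma$. So the exponent $\beta/(\beta+2)$ given by (\ref{tonelli}) is also attained, for every $\beta$ and every $n\geqslant2$.
\end{rem}

\section{Examples which are bounded in $C^2$}\label{s6}

In the two-dimensional example, the derivatives with respect to $x$ are not bounded. To bound them, we add an angle $\theta$ and replace $\Gamma$ by a helix which turns quickly in $\theta$ and drifts slowly in $y$.

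\begin{proof}[Proof of Theorem \ref{sharp} for $n=5$]
Use Lemma \ref{snow} with $(d,k)=(3,2)$. Add a coordinate $\theta\in\T$ with momentum $\vartheta$. From now on $x=(\Psi(z,y),\theta)$, $p$ is the momentum dual to $x$, and $\nabla$ denotes differentiation in $(x,p)$. Put $\rho=\lambda^4$, so that $1/\rho$ is an integer. We will choose a small constant $\sigma$, then $b_0$, and finally take $\lambda$ small.

\emph{Step 1: the helix.} Set
$$\f=\theta-y/\rho\in\T,\qquad X=\partial_\theta+\rho\,\partial_y,\qquad P=p(X)=\vartheta+\rho j.$$
Let $\Gamma=\{z=0,\ \f=0\}$ and $\Omega=\{r<2\lambda,\ |\f|<\frac14\}$, where $\f$ is represented in $[-\frac12,\frac12]$. Choose a smooth $1$-periodic function $w$ with $w(t)=t$ for $|t|\leqslant\frac14$, and put
$$Y=y+\rho\,\chi\Big(\frac r{2\lambda}\Big)w(\f)\in\T,\qquad \kappa=\chi\Big(\frac{4(r-\lambda)}{\lambda}\Big)\chi(16\f).$$
The function $\kappa$ is supported in $\Omega$. On $\Omega$ we have $\d Y=\rho\,\d\theta$, and on $\Gamma$ we have $\kappa=1$ and $Y=y$. Since $Xr=X\f=0$,
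\begin{equation}\label{XY}
X\kappa=0,\qquad XY=\rho,\qquad \partial_\theta Y=O(\rho),\qquad \partial_yY=O(1).
\end{equation}
On $\{r\leqslant4\lambda\}$, Lemma \ref{snow} gives $|\partial_x^s\f|\leqslant C\lambda^{-2s}$ for $s=1,2$. Hence
\begin{equation}\label{dY}
|\partial_x^s\kappa|\leqslant C\lambda^{-2s},\qquad|\partial_xY|\leqslant Cr^2,\qquad|\partial_x^2Y|\leqslant C.
\end{equation}
The coefficients of the linear form $P$ are bounded in $C^2$, because $\rho r^{-4}\leqslant1$.

\emph{Step 2: the kinetic energy.} The quadratic form
$$Q=\tfrac12\big(|\zeta|^2+r^4j^2+P^2\big)$$
is uniformly comparable to $|p|^2$, and the $x$-derivatives of order $s\leqslant2$ of its coefficients are $O(r^{-s})$. Fix $K_1$ with $K_1|p|^2\geqslant2Q$. Fix a smooth convex function $\psi$ with $\psi(t)=0$ for $t\leqslant1$ and $\psi(t)=t-2$ for $t\geqslant3$. Let
$$\widetilde Q=Q+r^2\psi\Big(\frac{K_1|p|^2-Q}{r^2}\Big)\geqslant Q.$$
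This function does not depend on $\theta$. It equals $Q$ when $K_1|p|^2\leqslant r^2$, and $K_1|p|^2-2r^2$ when $K_1|p|^2\geqslant6r^2$. When $K_1|p|^2\leqslant6r^2$ we have $|\nabla^s\widetilde Q|\leqslant Cr^{2-s}$ for $s\leqslant2$. So $\nabla^2\widetilde Q$ is bounded everywhere. The fiber Hessian of $\widetilde Q$ is at least $(1-\psi')\partial_p^2Q+2K_1\psi'$, with $0\leqslant\psi'\leqslant1$, so it is uniformly positive.

\emph{Step 3: the Hamiltonians.} Define
\begin{align*}
H&=\widetilde Q-\sigma r^4+W+\rho^2f(Y,P/\rho),& W&=\sigma r^4\kappa\,\chi(Q/\lambda^3),\\
G&=K_2H+\vartheta+G_1,& G_1&=\rho j\,\chi\big(H/(\sigma\lambda^2)\big),
\end{align*}
where the constant $K_2$ is fixed in Step 4.

If $H\leqslant2\sigma\lambda^2$, then $Q\leqslant2\sigma\lambda^2+\sigma r^4+C\rho^2\leqslant C\sigma r^2$ for small $\lambda$, with $C$ independent of $\sigma$. We fix $\sigma$ so small that
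\begin{equation}\label{low}
H\leqslant2\sigma\lambda^2\ \Longrightarrow\ K_1|p|^2<r^2.
\end{equation}
In particular $\widetilde Q=Q$ near every point where $H\leqslant2\sigma\lambda^2$. On the support of $W$ we have $r\leqslant2\lambda$ and $Q\leqslant2\lambda^3$, hence $\widetilde Q=Q$ and $H=O(\lambda^3)$. So for small $\lambda$,
\begin{equation}\label{supp}
\operatorname{supp}W\subset\{H<\sigma\lambda^2\}.
\end{equation}

\emph{Step 4: uniform bounds.} By (\ref{dY}) we have $|\nabla^sW|\leqslant C\lambda^{4-2s}$ for $s\leqslant2$, and moreover $|\partial_p^2W|\leqslant C\lambda$. For bounded $p$, the term $\rho^2f(Y,P/\rho)$ has first derivatives $O(\rho)$ and bounded second derivatives. Its fiber Hessian is $O(b_0)$ everywhere. For small $b_0$ and $\lambda$, the Hamiltonians $H$ therefore lie in a fixed $\TT_\Lambda(\T^5)$ and are locally bounded in $C^2$.

On the support of $G_1$ we have $|p|\leqslant Cr$ by (\ref{low}). There,
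$$|\nabla^sj|\leqslant Cr^{-1-s},\qquad|\nabla H|\leqslant Cr,\qquad|\nabla^2H|\leqslant C.$$
Using $r\geqslant\lambda$, we obtain
$$|\nabla^sG_1|\leqslant C\lambda^4r^{-1}(r/\lambda^2)^s\leqslant C,\qquad s=0,1,2.$$
If $K_2$ is a large enough constant, the Hamiltonians $G$ thus also lie in a fixed $\TT_\Lambda(\T^5)$ and are locally bounded in $C^2$.

\emph{Step 5: the bracket.} In the canonical coordinates $(z,y,\theta,\zeta,j,\vartheta)$, the function $Q$ depends neither on $y$ nor on $\theta$, and
$$|\{H,G\}|=\big|\partial_\theta H+\chi\big(H/(\sigma\lambda^2)\big)\,\rho\,\partial_yH\big|.$$
Where $H<\sigma\lambda^2$, the cutoff equals $1$ and $\widetilde Q=Q$. By (\ref{XY}) the expression is then $\rho^3|(\partial_yf)(Y,P/\rho)|$.

Where $H\geqslant\sigma\lambda^2$, the term $W$ vanishes locally by (\ref{supp}). Hence $\partial_\theta H=\rho^2(\partial_yf)\,\partial_\theta Y=O(\rho^3)$. If in addition the cutoff does not vanish, then $\widetilde Q=Q$ locally by (\ref{low}), and $\rho\,\partial_yH=\rho^3(\partial_yf)\,\partial_yY=O(\rho^3)$. Thus $|\{H,G\}|\leqslant C\rho^3$ on all of $T^*\T^5$.

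\emph{Step 6: the subsolution.} Let $U=B(Y)$. By (\ref{dY}) we have $|\d U|\leqslant Cb_0r^2$, so $\widetilde Q=Q$ near the graph of $\d U$ if $b_0$ is small. On this graph $P=\rho\,b(Y)$, and therefore
$$\tfrac12P^2+\rho^2f(Y,P/\rho)=\rho^2h(Y,b(Y))=0.$$
It follows that
$$H(x,\d_xU)=\tfrac12\big(|\zeta|^2+r^4j^2\big)-\sigma r^4+W.$$
On $\Omega$ we have $\zeta=j=0$ and $W\leqslant\sigma r^4$. Outside $\Omega$ we have $W=0$, and the first term is at most $Cb_0^2r^4\leqslant\sigma r^4$ if $b_0$ is small. So $H(x,\d_xU)\leqslant0$ everywhere.

For $x\in\Gamma$ and $p$ close to $\d_xU$, we have $W=\sigma r^4$ and
$$H=\tfrac12\big(|\zeta|^2+r^4j^2+(P-\rho\,b(y))^2\big).$$
Hence $H$ and $\partial_pH$ vanish at $\d_xU$, and $G(x,\d_xU)=P=\rho\,b(y)$. Lemma \ref{test} completes the proof.
\end{proof}

\begin{rem}\rm
Theorem \ref{sharp} concerns estimates which are uniform over a class of Hamiltonians, as that of Theorem \ref{main} is. It does not exclude a better exponent for a particular $H$. We also leave open whether, in dimensions $2$, $3$ and $4$, the exponent improves when the constant is allowed to depend on the full $C^2$ norms.
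\end{rem}

\begin{thebibliography}{MVZ}

\bibitem[AAB]{AAB} L. Ambrosio, O. Ascenzi and G. Buttazzo. Lipschitz regularity for minimizers of integral functionals with highly discontinuous integrands. \emph{J. Math. Anal. Appl.} 142 (1989).

\bibitem[BT]{BT} G. Barles and A. Tourin. Commutation properties of semigroups for first-order Hamilton-Jacobi equations and application to multi-time equations. \emph{Indiana Univ. Math. J.} 50 (2001).

\bibitem[CV]{CV} F. Cardin and C. Viterbo. Commuting Hamiltonians and Hamilton-Jacobi multi-time equations. \emph{Duke Math. J.} 144 (2008).

\bibitem[CDI]{CDI} G. Contreras, J. Delgado and R. Iturriaga. Lagrangian flows: the dynamics of globally minimizing orbits II. \emph{Bol. Soc. Brasil. Mat.} 28 (1997).

\bibitem[CL]{CL} X. Cui and J. Li. On commuting Tonelli Hamiltonians: autonomous case. arXiv:0911.3471.

\bibitem[DZ]{DZ} A. Davini and M. Zavidovique. Weak KAM theoretic aspects for nonregular commuting Hamiltonians. arXiv:1102.2334.

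\bibitem[EPZ]{EPZ} M. Entov, L. Polterovich and F. Zapolsky. Quasi-morphisms and the Poisson bracket. arXiv:math/0605406.

\bibitem[Fa]{Fa} A. Fathi. \emph{Weak KAM theorem in Lagrangian dynamics}. Lecture notes, 2008.

\bibitem[Hi]{Hi} M. W. Hirsch. \emph{Differential topology}. Springer, 1976.

\bibitem[Ma]{Ma} J. N. Mather. Action minimizing invariant measures for positive definite Lagrangian systems. \emph{Math. Z.} 207 (1991).

\bibitem[MVZ]{MVZ} A. Monzner, N. Vichery and F. Zapolsky. Partial quasi-morphisms and quasi-states on cotangent bundles, and symplectic homogenization. arXiv:1111.0287.

\bibitem[RV]{RV} M. Romney and V. Vellis. Bi-Lipschitz embedding of the generalized Grushin plane in Euclidean spaces. arXiv:1503.06588.

\bibitem[So]{So} A. Sorrentino. On the integrability of Tonelli Hamiltonians. arXiv:0903.4300.

\bibitem[Wu]{Wu} J.-M. Wu. Bilipschitz embedding of Grushin plane in $\R^3$. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 14 (2015).

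\bibitem[Za]{Za} M. Zavidovique. Weak KAM for commuting Hamiltonians. arXiv:0911.3739.

\end{thebibliography}

\end{document}
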